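\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Add}[Thm]{Addendum}
\newtheorem{Set}[Thm]{Setup}

\newcommand{\del}{\partial}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\DW}{\overline{D}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\nout}{\nu_{\mathrm{out}}}
\newcommand{\dotcup}{\mathbin{\dot\cup}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Initial data rigidity via a Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Glöckle's rigidity theorem for initial data sets on spin bands.
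The Dirac-Witten equation is solved under a Robin type boundary condition that contains the Dirac operator of the boundary.
The index of this problem can be read off directly, so no index theorem for manifolds with boundary is needed.
The product structure of the band is then found from a single shortest geodesic in a conformal metric.\\
{\footnotesize 2020 \emph{Mathematics subject classification.} Primary: 53C21; Secondary: 53C27, 58J32, 83C60.}
\end{abstract}

Obstructions to positive scalar curvature tend to come with a rigidity statement for the borderline case.
On a closed spin manifold with non-zero $\Ahat$-genus, the index theorem provides a harmonic spinor, and non-negative scalar curvature forces it to be parallel.
Something similar happens on a \emph{band}, that is, on a compact connected manifold $M$ whose boundary components are divided into two groups, $\del M = \del_+ M \dotcup \del_- M$.
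A spin band with $\scal \geq 0$, mean convex boundary and $\Ahat(\del_- M) \neq 0$ is the Riemannian product of a Ricci-flat manifold and an interval \cite[Cor.~1]{G}.
Glöckle obtained this from a theorem about initial data sets, and our purpose is to give a simpler proof of that theorem.

An \emph{initial data set} $(g,k)$ consists of a Riemannian metric and a symmetric $2$-tensor, which we also regard as an endomorphism of $TM$.
Its \emph{energy density} and \emph{momentum density} are
\[
	\rho = \tfrac12\bigl(\scal + \tr(k)^2 - |k|^2\bigr), \qquad j = \dive(k) - \upd \tr(k).
\]
A hypersurface $F$ with unit normal $\nu$ has two \emph{null second fundamental forms} and two \emph{null expansions},
\[
	\chi^\pm(X,Y) = k(X,Y) \pm g(\nabla_X \nu, Y) \quad (X,Y \in TF), \qquad \theta^\pm = \tr^F(\chi^\pm).
\]
It is called a \emph{MOTS} if $\theta^+ = 0$.

\begin{Thm}[Glöckle \cite{G}] \label{Thm:Main}
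	Let $(g,k)$ be an initial data set on a spin band $M$, and let $\nu$ be the unit normal that points into $M$ along $\del_+ M$ and out of $M$ along $\del_- M$.
	Suppose that
	\begin{itemize}
		\item the dominant energy condition $\rho \geq |j|$ holds,
		\item $\theta^+ \leq 0$ on $\del_+ M$ and $\theta^+ \geq 0$ on $\del_- M$, and
		\item $\Ahat(\del_- M) \neq 0$.
	\end{itemize}
	Then there are $\ell > 0$ and a diffeomorphism $\Phi \colon \del_- M \times [0,\ell] \to M$ whose leaves $F_t = \Phi(\del_- M \times \{t\})$ run from $F_0 = \del_+ M$ to $F_\ell = \del_- M$ and have the following properties.
	Here $F_t$ carries the induced metric and spin structure, and the unit normal $\nu$ in the direction of increasing $t$.
	\begin{itemize}
		\item $\chi^+ = 0$, so $F_t$ is a MOTS.
		\item $F_t$ has a non-trivial parallel spinor, so it is Ricci-flat.
		\item $j^\sharp = -\rho\nu$, so $j$ vanishes on $TF_t$, $\rho + j(\nu) = 0$ and $\rho = |j|$.
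	\end{itemize}
\end{Thm}

We also recover the addendum to this theorem, which is applied to spacetime rigidity in \cite{G2}.
Its terms are recalled at the end of Section~\ref{Sec:Kernel}.

\begin{Add}[\cite{G}] \label{Add:Main}
	The hypersurface spinor bundle of $(g,k)$ has a lightlike parallel section whose Riemannian Dirac current is a positive multiple of $-\nu$ on every leaf.
\end{Add}

Theorem~\ref{Thm:Main} is the spin counterpart of a result of Eichmair, Galloway and Mendes \cite{EGM}, proved by MOTS methods in dimensions up to seven.
To our knowledge, Glöckle's is the only proof of it in the literature.
Apart from spinor calculus, it has two substantial steps.
The first produces a Dirac-Witten harmonic spinor with chirality boundary conditions from the Callias index theorem of Cecchini and Zeidler \cite{CZ}, a relative of Freed's index theorem for odd-dimensional manifolds with boundary \cite{Fr}.
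The second shows that the foliation defined by this spinor is a product, by studying a flow on its maximal domain and following it through foliation charts.

We avoid both steps.
Along the boundary, a spinor splits into chiral halves $\psi = \psi_+ + \psi_-$, and the chirality condition reads $\psi_- = 0$.
On $\del_- M$ we replace it by
\[
	A^+ \psi_+ + \lambda \psi_- = 0,
\]
where $A^+$ is the chiral Dirac operator of $\del_- M$ up to a term of order zero, and $\lambda$ is a large constant.
For the index, $\lambda\psi_-$ is a compact perturbation, and what remains is the index of $A^+$ on a closed manifold.
In the integral formula, the same term dominates the uncontrolled expansion $\theta^-$ and forces $\psi_- = 0$ after all.
As for the foliation, it is defined by a closed $1$-form of unit length for the metric $|\psi|^4 g$.
Its normal flow is therefore geodesic, and a shortest curve across the band is a flow line.
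This quickly gives the product structure.

We have not seen this boundary condition used before, but it has clear antecedents.
Hijazi, Montiel and Zhang \cite{HMZ,HM} prescribe one chiral half of a harmonic spinor and estimate the other by means of the boundary Dirac operator.
A relation of the above shape occurs as an equality case in \cite[Sec.~7]{HM}.
Comparing two boundary problems through an operator on the boundary is a classical device of Agranovich and Dynin \cite{AD}.
The integral formula is Witten's \cite{W}, with boundary terms going back to \cite{GHHP}.
As in \cite{BBCH,Ch}, we work on the ordinary spinor bundle.
The use of the Dirac current follows \cite{AG,G}; see also \cite[Lem.~3.1]{Ch}.

Section~\ref{Sec:Spin} fixes notation and records a Gauss formula, which serves both for the boundary and for the leaves.
In Section~\ref{Sec:Robin} we solve the boundary problem.
Besides textbook material, we quote two results there, both of which also underlie the earlier proof: the Atiyah-Singer theorem on closed manifolds and elliptic regularity for a local boundary condition.
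Section~\ref{Sec:Kernel} shows that the solutions are parallel and deduces the theorem, using a statement about closed $1$-forms that is proved in Section~\ref{Sec:Product}.

\section{Spinors along hypersurfaces} \label{Sec:Spin}

From now on, $M$, $(g,k)$ and $\nu$ are as in Theorem~\ref{Thm:Main}.
Since $\Ahat(\del_- M) \neq 0$, the dimension $n$ of $M$ is odd and $\del_- M$ is non-empty.
So is $\del_+ M$, because the Pontryagin numbers of a boundary vanish.
We leave aside the trivial case $n = 1$.

\begin{Set} \label{Set:Spin}
	Let $S \to M$ be the complex spinor bundle, $\nabla$ its Levi-Civita connection and $\langle \cdot\,,\cdot \rangle$ the real part of its Hermitian product.
	For a sign $\varepsilon$ to be chosen below, put $c(X)\psi = \varepsilon i\, X \cdot \psi$.
	Then $c(X)$ is self-adjoint and $c(X)c(Y) + c(Y)c(X) = 2g(X,Y)$, so that
	\begin{equation} \label{eq:Cliff}
		\langle c(X)\psi, c(Y)\psi \rangle = g(X,Y)|\psi|^2 .
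	\end{equation}
	With $(e_i)$ a local orthonormal frame, define
	\[
		\onabla_X = \nabla_X + \tfrac12 c(kX), \qquad
		D = \sum_i c(e_i)\nabla_{e_i}, \qquad
		\DW = \sum_i c(e_i)\onabla_{e_i} = D + \tfrac12 \tr(k).
	\]
	We call $\DW$ the \emph{Dirac-Witten operator}.
	In this normalization $D$ is formally skew-adjoint, and the Schrödinger-Lichnerowicz formula \cite{LM} reads $-D^2 = \nabla^*\nabla + \frac14 \scal$.
\end{Set}

The \emph{current} $U$ of a spinor field $\psi$ is the vector field with $g(U,X) = \langle c(X)\psi,\psi \rangle$.
It satisfies
\begin{equation} \label{eq:Current}
	|U| \leq |\psi|^2, \qquad g(\nabla_X U, Y) = 2\langle c(Y)\psi, \nabla_X \psi \rangle .
\end{equation}
For a unit vector $e$ we have $|c(e)\psi - \psi|^2 = 2(|\psi|^2 - g(U,e))$, and hence
\begin{equation} \label{eq:Null}
	c(e)\psi = \psi \quad\Longleftrightarrow\quad U = |\psi|^2 e .
\end{equation}

Let $F$ be a closed hypersurface with unit normal $\nu$.
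We write $S_{|F} = S^+ \oplus S^-$ for the orthogonal splitting into the $\pm1$-eigenbundles of $c(\nu)$, and $\psi = \psi_+ + \psi_-$ accordingly.
For $X \in TF$, the map $c(X)$ interchanges $S^+$ and $S^-$.
We recall the standard description of this splitting, cf.~\cite[Sec.~3]{HM}.
As $n$ is odd, $S_{|F}$ is the spinor bundle of the induced spin structure, and $S^\pm$ are its half-spinor bundles, in an order that depends on $\varepsilon$.
The Levi-Civita connection $\nabla^F$ of $F$ preserves them and is given by
\[
	\nabla_X = \nabla^F_X + \tfrac12 c(\nabla_X \nu)c(\nu).
\]
For a local orthonormal frame $(e_a)$ of $F$, the operator $D^F = \sum_a c(e_a)\nabla^F_{e_a}$ is formally skew-adjoint.
On each of $S^\pm$ it agrees up to sign with the Dirac operator of $F$.

\begin{Lem} \label{Lem:Gauss}
	Regard $\chi^\pm$ as endomorphisms of $TF$. For $\varphi \in \Gamma(S^\pm)$ and $X \in TF$,
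	\[
		\onabla_X \varphi
		= \underbrace{\nabla^F_X \varphi \pm \tfrac12 k(X,\nu)\varphi}_{\in S^\pm}
		+ \underbrace{\tfrac12 c(\chi^\pm X)\varphi}_{\in S^\mp} .
	\]
\end{Lem}
\begin{proof}
	Since $c(\nu)\varphi = \pm\varphi$, we have $\onabla_X \varphi = \nabla^F_X \varphi + \frac12 c(kX \pm \nabla_X \nu)\varphi$.
	Now insert $kX \pm \nabla_X \nu = \chi^\pm X + k(X,\nu)\nu$.
\end{proof}

As $\chi^\pm$ is symmetric, contracting this formula gives
\begin{equation} \label{eq:A}
	\sum_a c(e_a)\onabla_{e_a}\varphi = A^\pm \varphi + \tfrac12 \theta^\pm \varphi,
	\qquad
	A^\pm \coloneqq D^F \pm \tfrac12 \sum_a k(e_a,\nu)c(e_a).
\end{equation}
The operator $A^\pm$ maps $\Gamma(S^\pm)$ to $\Gamma(S^\mp)$, and the formal adjoint of $A^+$ is $-A^-$.

\section{Dirac-Witten operators with a Robin condition} \label{Sec:Robin}

We start with the integral formula.
Boundary values of $H^1$-spinors lie in $H^{1/2}$, and for them the integral of $\langle A^+\psi_+,\psi_- \rangle$ is read as the pairing of $H^{-1/2}$ with $H^{1/2}$.
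Norms and scalar products of sections are those of $L^2(M)$.

\begin{Prop} \label{Prop:Int}
	Every $\psi \in H^1(M,S)$ satisfies
	\[
		\|\onabla\psi\|^2 - \|\DW\psi\|^2 + \frac12 \int_M \bigl(\rho|\psi|^2 + j(U)\bigr)
		= \int_{\del_- M} b(\psi) - \int_{\del_+ M} b(\psi),
	\]
	where $b(\psi) = 2\langle A^+\psi_+,\psi_- \rangle - \frac12\theta^+|\psi_+|^2 + \frac12\theta^-|\psi_-|^2$.
\end{Prop}
\begin{proof}
	Both sides are continuous on $H^1$, so we may take $\psi$ smooth.
	The $1$-form $\omega(X) = \langle \onabla_X\psi - c(X)\DW\psi, \psi \rangle$ is the sum of
	\[
		\omega_0(X) = \langle \nabla_X\psi - c(X)D\psi, \psi \rangle
		\quad\text{and}\quad
		\omega_1(X) = \tfrac12\bigl(k - \tr(k)g\bigr)(X,U).
	\]
	The Schrödinger-Lichnerowicz formula and \eqref{eq:Current}, respectively, yield
	\begin{align*}
		\dive\omega_0 &= |\nabla\psi|^2 - |D\psi|^2 + \tfrac14\scal|\psi|^2, \\
		\dive\omega_1 &= \tfrac12 j(U) + \sum_i \langle c(ke_i)\psi, \nabla_{e_i}\psi \rangle - \tr(k)\langle \psi, D\psi \rangle .
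	\end{align*}
	The last two terms are the mixed terms of $|\onabla\psi|^2 - |\DW\psi|^2$, whose other terms are $|\nabla\psi|^2 - |D\psi|^2 + \frac14(|k|^2 - \tr(k)^2)|\psi|^2$.
	Thus
	\[
		\dive\omega = |\onabla\psi|^2 - |\DW\psi|^2 + \tfrac12\bigl(\rho|\psi|^2 + j(U)\bigr).
	\]
	On the boundary, the normal derivative cancels in $\omega(\nu)$, and \eqref{eq:A} gives
	\begin{align*}
		\omega(\nu) &= -\Bigl\langle \sum_a c(e_a)\onabla_{e_a}\psi,\; \psi_+ - \psi_- \Bigr\rangle \\
		&= \langle A^+\psi_+,\psi_- \rangle - \langle A^-\psi_-,\psi_+ \rangle - \tfrac12\theta^+|\psi_+|^2 + \tfrac12\theta^-|\psi_-|^2 .
	\end{align*}
	Since $(A^+)^* = -A^-$, this has the same integral as $b(\psi)$ over each boundary component.
	The divergence theorem finishes the proof.
\end{proof}

We now state the two results that we quote.
The first is the Atiyah-Singer theorem \cite[Ch.~III]{LM}: on a closed even-dimensional spin manifold $F$, the Dirac operator from positive to negative half-spinors is Fredholm as a map $H^s \to H^{s-1}$ for every real $s$, with index $\Ahat(F)$.
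Terms of order zero are compact, so
\[
	A^+ \colon H^{1/2}(\del_- M, S^+) \longrightarrow H^{-1/2}(\del_- M, S^-)
\]
is Fredholm of index $\pm\Ahat(\del_- M)$.
Reversing $\varepsilon$ interchanges $S^+$ and $S^-$ and thus reverses this sign.
\emph{We fix $\varepsilon$ so that $\ind A^+ > 0$.}

The second is elliptic regularity for the MIT bag condition, which holds on every compact Riemannian spin manifold with boundary (\cite[Sec.~7.2, Thm.~7.17 and Cor.~7.23]{BB}, spelled out in \cite[Sec.~6]{HM}).
Let $\nout$ be the outward unit normal and
\[
	H^1_\pm = \{\psi \in H^1(M,S) \mid c(\nout)\psi = \pm\psi \text{ on } \del M\}.
\]
Then $D$ with domain $H^1_-$ and $-D$ with domain $H^1_+$ are Hilbert space adjoints of each other in $L^2(M,S)$.
In particular, both are closed.
Since $\nout$ is outward on \emph{all} of $\del M$, this problem sees no topology, as the next lemma confirms.

\begin{Lem} \label{Lem:Iso}
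	The following map is an isomorphism:
	\begin{align*}
		B \colon H^1(M,S) &\longrightarrow L^2(M,S) \oplus H^{1/2}(\del_+ M, S^-) \oplus H^{1/2}(\del_- M, S^+), \\
		\psi &\longmapsto \bigl((D-1)\psi,\; \psi_{-|\del_+ M},\; \psi_{+|\del_- M}\bigr).
	\end{align*}
\end{Lem}
\begin{proof}
	The two boundary entries make up the component of $\psi_{|\del M}$ on which $c(\nout) = 1$.
	They vanish exactly on $H^1_-$, and by the trace theorem they take arbitrary values.
	So it suffices to show that $D - 1 \colon H^1_- \to L^2$ is bijective.
	Green's formula $2(D\psi,\psi) = \int_{\del M} \langle c(\nout)\psi,\psi \rangle$ gives
	\[
		((D-1)\psi,\psi) \leq -\|\psi\|^2 \ \text{ on } H^1_-, \qquad
		((-D-1)\psi,\psi) \leq -\|\psi\|^2 \ \text{ on } H^1_+ .
	\]
	By the first inequality, the closed operator $D-1$ is injective with closed range.
	By the second, its adjoint is injective, so the range is dense.
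\end{proof}

\begin{Prop} \label{Prop:Exist}
	For every $\lambda \in \mathbb{R}$ there is a non-zero $\psi \in H^1(M,S)$ with
	\begin{equation} \label{eq:Robin}
		\DW\psi = 0 \ \text{ on } M, \qquad
		\psi_- = 0 \ \text{ on } \del_+ M, \qquad
		A^+\psi_+ + \lambda\psi_- = 0 \ \text{ on } \del_- M .
	\end{equation}
\end{Prop}
\begin{proof}
	The three left-hand sides define a bounded operator
	\[
		L \colon H^1(M,S) \longrightarrow L^2(M,S) \oplus H^{1/2}(\del_+ M, S^-) \oplus H^{-1/2}(\del_- M, S^-),
	\]
	and
	\[
		L\psi = (\mathrm{id} \oplus \mathrm{id} \oplus A^+)B\psi + \bigl((1 + \tfrac12\tr(k))\psi,\; 0,\; \lambda\psi_{-|\del_- M}\bigr).
	\]
	The last summand is a compact operator, because the inclusions $H^1 \subset L^2$ and $H^{1/2} \subset H^{-1/2}$ are compact.
	By Lemma~\ref{Lem:Iso}, $L$ is therefore Fredholm with $\ind L = \ind A^+ > 0$, so its kernel is non-trivial.
\end{proof}

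\section{The spinors in the kernel} \label{Sec:Kernel}

The inequalities in the hypotheses of Theorem~\ref{Thm:Main} have not been used so far.
They enter now.

\begin{Prop} \label{Prop:Parallel}
	Let $4\lambda > \max_{\del_- M}\theta^-$, and let $\psi \neq 0$ solve \eqref{eq:Robin}.
	Then $\psi$ is smooth and nowhere zero, and
	\[
		\onabla\psi = 0, \qquad \rho|\psi|^2 + j(U) = 0, \qquad c(\nu)\psi = \psi \ \text{ on } \del M .
	\]
\end{Prop}
\begin{proof}
	Inserting \eqref{eq:Robin} into Proposition~\ref{Prop:Int} and multiplying by two, we find
	\begin{align*}
		0 = 2\|\onabla\psi\|^2 &+ \int_M \bigl(\rho|\psi|^2 + j(U)\bigr) + \int_{\del_- M} (4\lambda - \theta^-)|\psi_-|^2 \\
		&+ \int_{\del_- M} \theta^+|\psi_+|^2 + \int_{\del_+ M} (-\theta^+)|\psi_+|^2 .
	\end{align*}
	Every integrand is non-negative, where we use $\rho \geq |j|$ and $|U| \leq |\psi|^2$ for the integral over $M$.
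	So all of them vanish.
	This gives the first two equations, and $\psi_- = 0$ on $\del_- M$.
	On $\del_+ M$ we imposed $\psi_- = 0$, so the third equation holds as well.
	Finally, $\nabla_X\psi = -\frac12 c(kX)\psi$ shows inductively that $\psi \in H^m(M,S)$ for all $m$.
	Thus $\psi$ is smooth up to the boundary.
	Being parallel for a linear connection on a connected manifold, it has no zeros.
\end{proof}

\begin{Prop} \label{Prop:Leaves}
	Let $\psi$ be as in Proposition~\ref{Prop:Parallel} and $u = |\psi|^2$.
	Then $U^\flat$ is closed, and $U/u$ is a unit vector field that extends $\nu$ from $\del M$ to $M$.
	Denoting it by $\nu$ again, we have $j^\sharp = -\rho\nu$.
	On every closed hypersurface $F$ with normal $\nu$, the form $\chi^+$ vanishes and $\psi/|\psi|$ is $\nabla^F$-parallel.
\end{Prop}
\begin{proof}
	From $\nabla_X\psi = -\frac12 c(kX)\psi$, \eqref{eq:Cliff} and \eqref{eq:Current} we get
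	\[
		\upd u(X) = -k(X,U), \qquad \nabla_X U = -u\,kX .
	\]
	So $\nabla U$ is symmetric, which means $\upd U^\flat = 0$, and $u^2 - |U|^2$ is constant.
	On $\del M$ we have $U = u\nu$ by \eqref{eq:Null}.
	The constant is therefore zero, and $\nu = U/u$ has unit length everywhere.
	Proposition~\ref{Prop:Parallel} now gives $-j(\nu) = \rho \geq |j|$.
	This is the equality case of the Cauchy-Schwarz inequality, so $j^\sharp = -\rho\nu$.

	Using \eqref{eq:Null} in the other direction, we obtain $c(\nu)\psi = \psi$ on all of $M$.
	Thus $\psi_{|F}$ is a section of $S^+$, and the two components in Lemma~\ref{Lem:Gauss} vanish separately:
	\[
		c(\chi^+X)\psi = 0, \qquad \nabla^F_X\psi = -\tfrac12 k(X,\nu)\psi .
	\]
	The first equation says that $\chi^+ = 0$.
	The second, together with $\upd|\psi|(X) = -\frac12 k(X,\nu)|\psi|$, says that $\psi/|\psi|$ is parallel.
\end{proof}

It remains to arrange such hypersurfaces into a product.
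For this we use the following statement, a version for bands of Reeb's classical results on closed non-singular $1$-forms \cite{R}.
Up to a conformal change it is the product theorem of \cite{G}, of which the next section gives a different proof.

\begin{Thm} \label{Thm:Product}
	Let $h$ be a Riemannian metric on a band $M$ with $\del_\pm M \neq \varnothing$, and let $\ell$ be the $h$-distance between $\del_+ M$ and $\del_- M$.
	Let $Z$ be an $h$-unit vector field that is the inward normal along $\del_+ M$ and the outward normal along $\del_- M$, and suppose that $\alpha = h(Z,\cdot\,)$ is closed.
	Then there is a diffeomorphism $\Phi \colon \del_- M \times [0,\ell] \to M$ with $\Phi^*\alpha = \upd t$ that maps $\del_- M \times \{0\}$ onto $\del_+ M$ and $\del_- M \times \{\ell\}$ onto $\del_- M$.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
	Choose $\lambda$ with $4\lambda > \max_{\del_- M}\theta^-$ and a non-zero solution $\psi$ of \eqref{eq:Robin}, which exists by Proposition~\ref{Prop:Exist}.
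	By Proposition~\ref{Prop:Leaves}, Theorem~\ref{Thm:Product} applies to $h = u^2 g$ and $Z = \nu/u$, for which $\alpha = u\nu^\flat = U^\flat$.
	Since $\Phi^*(u\nu^\flat) = \upd t$, the field $\nu$ is the unit normal of the leaves $F_t$ in the direction of increasing $t$.
	The three asserted properties are then contained in Proposition~\ref{Prop:Leaves}, together with the standard fact that a nowhere vanishing parallel spinor forces Ricci-flatness \cite{Hi}.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{Add:Main}]
	In odd dimensions, the irreducible hypersurface spinor bundle of \cite{G} can be realized as $S \oplus S$, with Clifford multiplication
	\[
		e_0 \cdot (\psi,\psi') = (\psi',\psi), \qquad X \cdot (\psi,\psi') = (c(X)\psi', -c(X)\psi)
	\]
	and connection $\nabla_X + \frac12 (kX) \cdot e_0 \cdot{}$.
	The Riemannian Dirac current of a section $\varphi$ is defined by $g(U_\varphi,X) = \langle e_0 \cdot X \cdot \varphi, \varphi \rangle$, and $\varphi$ is lightlike if $|U_\varphi| = |\varphi|^2 > 0$.
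	As $X \cdot e_0 \cdot (\psi,0) = (c(X)\psi,0)$, the section $\varphi = (\psi,0)$ is parallel and has $U_\varphi = -U = -|\varphi|^2\nu$.
\end{proof}

\section{The product structure from a shortest geodesic} \label{Sec:Product}

In this section, all metric notions refer to $h$.

\begin{proof}[Proof of Theorem~\ref{Thm:Product}]
	Since $\alpha$ is closed and $|Z| = 1$, we have $h(\nabla_Z Z, Y) = h(\nabla_Y Z, Z) = 0$ for all $Y$.
	So the flow lines of $Z$ are unit speed geodesics.
	By compactness there is a shortest curve from $\del_+ M$ to $\del_- M$.
	It meets $\del M$ only at its end points, as otherwise a part of it would be shorter.
	Hence it is a geodesic orthogonal to the boundary, and thus a flow line of length $\ell$.
	Let $x_0 \in \del_- M$ be its end point and $N$ the component of $\del_- M$ containing $x_0$.

	Followed backwards, a flow line can stop only at $\del_+ M$, and from $N$ it needs at least time $\ell$ to get there.
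	Therefore
	\[
		\Phi \colon N \times [0,\ell] \longrightarrow M, \qquad \Phi(x,t) = \mathrm{Fl}^Z_{t-\ell}(x),
	\]
	is defined.
	It is injective because a flow line meets $\del_- M$ at most once, and it is an immersion because $Z$ is transverse to $N$.
	Cartan's formula gives $\mathcal{L}_Z\alpha = 0$.
	As $\alpha(Z) = 1$ and $\alpha_{|TN} = 0$, it follows that $\Phi^*\alpha = \upd t$.

	Consider the closed set $N' = \{x \in N \mid \Phi(x,0) \in \del_+ M\}$, which contains $x_0$.
	Near any point of $\del_+ M$, the form $\alpha$ has a local primitive $f$ whose zero set is the boundary.
	By $\Phi^*\alpha = \upd t$, the function $f \circ \Phi(\,\cdot\,,0)$ is locally constant where it is defined.
	So $N'$ is also open, and $N' = N$.

	Thus $\Phi$ is an injective immersion between manifolds of equal dimension that maps boundary to boundary.
	Its image is therefore open.
	It is also compact, and $M$ is connected, so $\Phi$ is a diffeomorphism onto $M$.
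	Comparing boundaries gives $N = \del_- M$ and $\Phi(N \times \{0\}) = \del_+ M$.
\end{proof}

\end{document}
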